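\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\w}[1]{\mathsf{#1}}
\newcommand{\es}{\varnothing}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Computer-free proofs for some inducibility and statistics constants of hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large can the fraction of $d$-dimensional subcubes of $\{0,1\}^n$ be that meet a set $S$ in a prescribed configuration, or in a prescribed number $s$ of points? Bodn\'ar and Pikhurko found the limiting answer for five configurations in $\{0,1\}^3$ and for $(d,s)=(3,2)$, $(4,2)$, $(4,4)$, using computer-generated flag algebra certificates. We prove all eight results by hand. Two of the upper bounds are direct counting arguments. The other six follow from one form of the Cauchy--Schwarz inequality, applied to a few small matrices.
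\end{abstract}

\section{Introduction}\label{se:intro}

Let $Q_n$ be the \emph{hypercube} graph, in which two elements of $\{0,1\}^n$ are joined when their Hamming distance is~$1$. A \emph{$d$-subcube} is obtained by letting $d$ coordinates, its \emph{directions}, vary and fixing the others. Given \emph{configurations} $H\subseteq\{0,1\}^d$ and $S\subseteq\{0,1\}^n$, a $d$-subcube $C$ is a \emph{copy} of $H$ if some isomorphism from $Q_d$ to $Q_n[C]$ takes $H$ onto $S\cap C$. Write $\Lambda(H,n)$ for the largest number of copies of $H$ over all choices of $S$, and $\Lambda(n,d,s)$ for the largest number of $d$-subcubes with $|S\cap C|=s$. The \emph{inducibility constant} and the \emph{statistics constant} are
\[
 \lambda(H):=\lim_{n\to\infty}\frac{\Lambda(H,n)}{\binom nd2^{n-d}}
 \qquad\text{and}\qquad
 \lambda(d,s):=\lim_{n\to\infty}\frac{\Lambda(n,d,s)}{\binom nd2^{n-d}}.
\]
Averaging over subcubes shows that both ratios are non-increasing in $n$, so the limits exist.

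The inducibility problem is due to Goldwasser and Hansen~\cite{GH}. Among the cases that they left open were
\begin{gather*}
 W_7:=\{000,111\},\qquad W_8:=\{001,010,100\},\qquad W_9:=\{000,001,010,111\},\\
 W_{10}:=\{000,001,111\},\qquad W_{12}:=\{000,001,010,100\}.
\end{gather*}
For these, their constructions agreed numerically with upper bounds computed by Baber. Bodn\'ar and Pikhurko~\cite{BP} established the exact values. As reported in~\cite{BP}, Baber had also obtained them in unpublished work.

\begin{theorem}[\cite{BP}]\label{th:W}
The inducibility constants of $W_7$, $W_8$, $W_9$, $W_{10}$ and $W_{12}$ are $1/3$, $2/3$, $4/9$, $5/12$ and $1/2$, respectively.
\end{theorem}

Only the last of the five values has a computer-free proof in~\cite{BP}, where it is also attributed to unpublished work of Goldwasser and Hansen. It follows from a sharper statement.

\begin{theorem}[\cite{BP}]\label{th:W12}
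If $n\ge4$ then $\Lambda(W_{12},n)=\frac12\binom n3 2^{n-3}$.
\end{theorem}

The statistics problem was posed by Alon, Axenovich and Goldwasser~\cite{AAG}; see~\cite{Xu,CXZ} for recent work on its analogue for affine subspaces. The first exact values other than $1$ were found in~\cite{BP}, again by computer.

\begin{theorem}[\cite{BP}]\label{th:stat}
We have $\lambda(3,2)=8/9$, $\lambda(4,4)=26/27$ and $\lambda(4,2)=264/343$.
\end{theorem}

We give self-contained proofs of these three theorems that can be checked with pencil and paper. Our main tool, Lemma~\ref{lm:CS}, is not new. It is a special case of the Cauchy--Schwarz step in Razborov's flag algebra method~\cite{Ra}, which was adapted to hypercubes by Baber~\cite{Ba} and by Balogh, Hu, Lidick\'y and Liu~\cite{BHLL}. What is new is the choice of inequalities. In~\cite{BP}, the bounds for $W_8$, $W_{10}$ and all of Theorem~\ref{th:stat} are rounded solutions of semidefinite programs over the configurations in $Q_4$, of which there are $402$ up to symmetry. We show that $Q_3$ is enough for $W_{10}$ and $\lambda(3,2)$. In the other three cases we choose matrices for which short general arguments cover all but a handful of configurations. The explicit evaluations that remain are written out in the text and in two tables.

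\medskip\noindent\textbf{Organisation of the paper.} Section~\ref{se:lower} recalls the constructions. Section~\ref{se:upper} proves all the upper bounds except the one for $W_{12}$, which is obtained together with Theorem~\ref{th:W12} in Section~\ref{se:W12}. We end with some remarks in Section~\ref{se:conclude}.

\section{Lower bounds}\label{se:lower}

The lower bounds for Theorem~\ref{th:W} come from~\cite{GH} and those for Theorem~\ref{th:stat} from~\cite{AAG}. Let $|x|$ denote the \emph{weight} of $x$, that is, its number of ones. For a random $3$-subcube, the sum $\sigma$ of the fixed coordinates is asymptotically uniform modulo any given integer.

\begin{itemize}
\item Let $S:=\{x:|x|\equiv0\pmod 3\}$. A $3$-subcube is a copy of $W_7$ if $3$ divides $\sigma$, and of $W_8$ otherwise. Hence $\lambda(W_7)\ge1/3$ and $\lambda(W_8)\ge2/3$.

\item Let $S:=\{x:|x|\equiv0\text{ or }1\pmod 4\}$. A $3$-subcube with even $\sigma$ is a copy of $W_{12}$. For every $n\ge4$, exactly half of the $3$-subcubes have even $\sigma$.

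\item Write $x=(y,z)$, where $y$ has $\lfloor 2n/3\rfloor$ coordinates, and put $x$ into $S$ if $\binom{|y|}2+|z|$ is odd. On a subcube with two directions $i,j$ in $y$ and one direction $k$ in $z$, the indicator of $S$ has the form $(y_i+a)(y_j+b)+z_k+c$ modulo~$2$. The indicator of $W_9$ is $x_2x_3+x_1+1$, so this subcube is a copy of $W_9$. Hence $\lambda(W_9)\ge4/9$.

\item For $W_{10}$, Goldwasser and Hansen blow up a $24$-point configuration in $Q_6$. One such configuration can be described as follows. Identify $Q_6$ with $\{\pm1\}^6$ and take Paley's conference matrix
\[
\left(\begin{smallmatrix}
0&+&+&+&+&+\\ +&0&+&-&-&+\\ +&+&0&+&-&-\\ +&-&+&0&+&-\\ +&-&-&+&0&+\\ +&+&-&-&+&0
\end{smallmatrix}\right).
\]
Any two rows agree in exactly two of the four positions where both are non-zero. Regard the rows and their negatives as $12$ edges of $Q_6$, with the zero marking the direction, and let $T$ be the union of these edges.

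Fix one of the edges, $r$, with direction $i$. Each of the ten edges $r'\ne\pm r$ has signs opposite to those of $r$ in a pair of positions not containing~$i$. These ten pairs are distinct. Indeed, $r'$ and $-r'$ give disjoint pairs, while two edges of different directions that gave the same pair would agree in three positions. So every pair $\{a,b\}$ not containing $i$ occurs exactly once. The $3$-subcube through $r$ with directions $i,a,b$ therefore meets $T$ in $r$ and in just one more point, which differs from $r$ in both $a$ and~$b$. This gives $120$ copies of $W_{10}$ among the $160$ three-dimensional subcubes of $Q_6$.

Now split the $n$ coordinates into six almost equal parts, map each $x$ to the vector of its six parities, and let $S$ be the preimage of $T$. With probability $5/9+o(1)$, the directions of a random $3$-subcube lie in different parts. It is then mapped isomorphically onto an asymptotically uniform $3$-subcube of $Q_6$. Hence $\lambda(W_{10})\ge\frac59\cdot\frac34=\frac5{12}$.

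\item Let $v_1,\dots,v_n$ run through the non-zero vectors of $\Z_2^k$ as evenly as possible, and let $S:=\{x:\sum_i x_iv_i=0\}$. A $d$-subcube contains exactly $2^{d-k}$ points of $S$ if the vectors of its directions span $\Z_2^k$. For $k=2$, this fails only when these vectors are all equal, so $\lambda(3,2)\ge8/9$ and $\lambda(4,4)\ge26/27$. For $k=3$ and $d=4$, it fails for $7(3^4-3)+7=553$ of the $7^4$ quadruples of non-zero vectors, so $\lambda(4,2)\ge264/343$.
\end{itemize}

\section{Upper bounds}\label{se:upper}

A \emph{ridge} of $Q_d$ is a $(d-2)$-subcube. The four ridges that fix the same two coordinates form a \emph{ring}. Within its ring, a ridge has two \emph{neighbours}, obtained by switching one fixed coordinate, and one \emph{opposite} ridge. Given a configuration $H$, the \emph{pattern} of a ridge is the subset of $\{0,1\}^{d-2}$ obtained from the points of $H$ on that ridge by deleting the fixed coordinates.

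A \emph{rule} assigns to each pattern $A$ a symmetric positive semidefinite matrix $K_A$ whose rows and columns are indexed by patterns. We require the numbers $K_A(B,B')$ to be unchanged when an automorphism of $Q_{d-2}$ is applied to $A$, $B$ and $B'$. A ridge with pattern $A$ whose neighbours have patterns $B$ and $B'$ \emph{scores} $K_A(B,B')$. The score of a ring is the sum of its four scores, and $\Phi(H)$ is the sum of the scores of all rings. Isomorphic configurations have the same value of~$\Phi$.

\begin{lemma}\label{lm:CS}
Fix a rule. For every $S\subseteq\{0,1\}^n$, the average of $\Phi(S\cap C)$ over all $d$-subcubes $C$ is at least $-O(1/n)$.

Consequently, let $a,b>0$, and suppose that $\Phi\le b$ for all configurations and $\Phi\le-a$ for those in some family. Then the fraction of $d$-subcubes that meet $S$ in a member of the family is at most $b/(a+b)+O(1/n)$.
\end{lemma}

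\begin{proof}
Take a $(d-2)$-subcube of $Q_n$ with pattern $A$. For each of its fixed coordinates $i$, let $B_i$ be the pattern of the subcube obtained by switching~$i$. The $d$-subcubes containing it correspond to pairs of fixed coordinates, and its total score in them is
\[
 \sum_{i<j}K_A(B_i,B_j)\ge-\frac12\sum_iK_A(B_i,B_i)\ge-O(n),
\]
because $K_A$ is positive semidefinite. Sum this over the $O(n^{d-2}2^n)$ subcubes of dimension $d-2$ and divide by $\binom nd2^{n-d}$. For the second claim, note that if the fraction is $p$ then the average is at most $-ap+b(1-p)$.
\end{proof}

Throughout, unspecified entries of vectors and matrices are zero, and $v^{\otimes2}$ denotes $vv^{\mathsf T}$. Each matrix below is a non-negative combination of matrices $v^{\otimes2}$ and of \emph{Laplacians}. By a Laplacian we mean a symmetric matrix $M$ with non-positive off-diagonal entries such that $Mz=0$ for some vector $z$ with positive entries. It is positive semidefinite because
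\[
 x^{\mathsf T}Mx=-\sum_{i<j}M_{ij}z_iz_j\,(x_i/z_i-x_j/z_j)^2 .
\]

When $d=3$, the ridges are edges. We denote the patterns $\es,\{0\},\{1\},\{0,1\}$ by $\w E,\w L,\w R,\w F$, always in this order, and write a ring as a cyclic word, up to reversal and up to exchanging $\w L$ with $\w R$. The matrix $K_{\w R}$ is obtained from $K_{\w L}$ by this exchange. When $d=4$, the ridges are squares. A two-point pattern is then an \emph{edge} or a \emph{diagonal}, and we call a $3$-subcube of $Q_4$ a \emph{facet}.

\subsection{The configuration $W_9$}

Here it suffices to count around one vertex, in the spirit of the local densities of~\cite{GH}. Call a direction \emph{active} at $x$ if exactly one end of the edge at $x$ in that direction lies in~$S$. Call a square \emph{odd} if it contains an odd number of points of~$S$. Consider the quadruples $(x,i,j,k)$ such that, at the vertex $x$,
\begin{itemize}
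\item $i$ is inactive, while $j$ and $k$ are active;
\item the square with directions $i,j$ is odd, while the square with directions $i,k$ is not.
\end{itemize}
If $t$ directions are active at $x$, then $x$ is in at most $(n-t)t^2/4\le n^3/27$ such quadruples.

On a copy of $W_9$, the indicator of $S$ is $x_2x_3+x_1+1$ in suitable coordinates. Each of its four vertices with $x_2\ne x_3$ gives a quadruple with $\{i,j\}=\{2,3\}$ and $k=1$, and the quadruple determines the copy. Thus $4\Lambda(W_9,n)\le2^nn^3/27$, which gives $\lambda(W_9)\le4/9$.

\subsection{The configuration $W_7$}

Let $d=3$ and $K_{\w E}:=(0,1,-1,0)^{\otimes2}$. All three rings of $W_7$ are $\w{LERE}$, so $\Phi(W_7)=-6$. The only ring that scores more than $1$ is $\w{LELE}$, which scores~$2$. If it occurs, then $H$ consists of two points at distance~$2$, and the other two rings are $\w{LREE}$ and score~$0$. Hence $\Phi\le3$ always, and Lemma~\ref{lm:CS} gives $\lambda(W_7)\le3/9$.

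\subsection{The configuration $W_8$}

A copy of $W_8$ consists of the three neighbours of one vertex, its \emph{centre}. Exactly three squares of the copy have a diagonal pattern, namely those through the centre.

Let $d=4$. For a diagonal $A$ with complement $\{x,y\}$, let $K_A:=v^{\otimes2}$, where $v(\{x\})=1$ and $v(\{y\})=-1$. Thus a square has non-zero score exactly when its pattern is a diagonal and both facets containing it are copies of $W_8$. The score is $1$ if the two centres coincide and $-1$ otherwise. We claim that if $c$ of the eight facets of $H\subseteq\{0,1\}^4$ are copies of $W_8$, then
\begin{equation}\label{eq:W8}
 9c+2\Phi(H)\le48 .
\end{equation}
Averaging over all $4$-subcubes and using Lemma~\ref{lm:CS}, we then get $72\lambda(W_8)\le48$, as required.

Suppose first that no square scores $1$. There are $3c$ pairs consisting of a copy and one of its diagonal squares. For at most $6(8-c)$ of them, the other facet through the square is not a copy. The remaining pairs number exactly $-2\Phi(H)$. So $3c\le6(8-c)-2\Phi(H)$, which is~\eqref{eq:W8}.

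Otherwise, we may assume that the facets $x_3=0$ and $x_4=0$ are copies with centre $0000$. Then $H$ contains all four points of weight $1$, but neither $1101$ nor $1110$. If a facet $x_i=1$ is a copy, then it contains two points of $H$ of weight $3$, which must be $1011$ and $0111$. In that case $i\in\{3,4\}$, and the facets $x_1=0$ and $x_2=0$ have too many points to be copies. So $c\le4$, whether or not such a facet exists. Two facets share at most one square, so $\Phi(H)\le\binom42=6$, and \eqref{eq:W8} follows.

\subsection{The configuration $W_{10}$}

Let $d=3$ and
\begin{gather*}
 K_{\w E}:=(5,3,3,-17)^{\otimes2}+106\,(0,1,-1,0)^{\otimes2},\qquad K_{\w F}:=(1,0,0,-5)^{\otimes2},\\
 K_{\w L}:=(4,7,-5,-5)^{\otimes2}+29\,(1,-2,0,0)^{\otimes2}.
\end{gather*}
Written out,
\[
 K_{\w E}=\begin{pmatrix}25&15&15&-85\\15&115&-97&-51\\15&-97&115&-51\\-85&-51&-51&289\end{pmatrix},\qquad
 K_{\w L}=\begin{pmatrix}45&-30&-20&-20\\-30&165&-35&-35\\-20&-35&25&25\\-20&-35&25&25\end{pmatrix}.
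\]
Table~\ref{ta:3} gives the ring scores of all configurations in $Q_3$, each score being a sum of four matrix entries. For example, $\w{LLRE}$ scores $-30-35-20-97=-182$. We see that $\Phi\le300$ always, while $\Phi(W_{10})=-420$. By Lemma~\ref{lm:CS}, $\lambda(W_{10})\le300/720=5/12$.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|r|r}
$H$&Rings&$\Phi(H)$&$\Phi(\{0,1\}^3\setminus H)$\\\hline
$\es$&$3\,\w{EEEE}$&$3\cdot100=300$&$3\cdot100=300$\\
$\{000\}$&$3\,\w{LEEE}$&$3\cdot100=300$&$3\cdot50=150$\\
$\{000,001\}$&$2\,\w{LLEE}$, $\w{FEEE}$&$2(-30)-144=-204$&$2(-70)+304=164$\\
$\{000,011\}$&$2\,\w{LREE}$, $\w{LELE}$&$2(-10)+320=300$&$2\cdot50+50=150$\\
$W_7$&$3\,\w{LERE}$&$3(-104)=-312$&$3\cdot50=150$\\
$\{000,001,010\}$&$2\,\w{FLEE}$, $\w{LLLE}$&$2(-90)+220=40$&$2(-76)+95=-57$\\
$W_8$&$3\,\w{LRLE}$&$3\cdot100=300$&$3\cdot75=225$\\
$W_{10}$&$2\,\w{LLRE}$, $\w{FELE}$&$2(-182)-56=-420$&$2(-45)+314=224$\\\hline
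$\{000,001,010,011\}$&$2\,\w{FFEE}$, $\w{LLLL}$&$2(-180)+660=300$\\
$\{000,001,110,111\}$&$2\,\w{LLRR}$, $\w{FEFE}$&$2(-140)+580=300$\\
$\{000,011,101,110\}$&$3\,\w{LRLR}$&$3\cdot100=300$\\
$\{000,001,011,111\}$&$2\,\w{FLLE}$, $\w{FLER}$&$2(-116)-137=-369$\\
$W_9$&$2\,\w{FLRE}$, $\w{LLLR}$&$2(-46)+120=28$\\
$W_{12}$&$3\,\w{FLEL}$&$3\cdot75=225$
\end{tabular}
\caption{Scores under the rule for $W_{10}$. Complementation exchanges $\w E$ with $\w F$ and $\w L$ with $\w R$. Every four-point configuration in $Q_3$ is isomorphic to its complement.}\label{ta:3}
\end{table}

\subsection{The pair $(3,2)$}

Let $d=3$ and $K_{\w L}:=(1,-2,-2,-2)^{\otimes2}$. On the patterns $\w E,\w L,\w R$, let $K_{\w E}$ be the Laplacian with diagonal entries $4$ and off-diagonal entries $-2$. No edge scores more than $4$, so $\Phi\le48$. A ring with two points scores
\[
 4\ \ (\w{FEEE}),\qquad -8\ \ (\w{LLEE}\text{ or }\w{LREE}),\qquad 10\ \ (\w{LELE}),\qquad -2\ \ (\w{LERE}).
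\]
So two points at distance $1$, $2$ or $3$ have $\Phi$ equal to $4-16$, $10-16$ or $3(-2)$, respectively. Each of these is at most $-6$, and Lemma~\ref{lm:CS} gives $\lambda(3,2)\le48/54=8/9$.

\subsection{The pair $(4,4)$}\label{se:44}

Let $d=4$. View $H\subseteq\{0,1\}^4$ as a binary matrix whose rows are the points of~$H$. A ring then corresponds to a pair of columns, and the other two columns give the patterns. The \emph{shape} of a ring is the cyclic sequence of the sizes of its patterns. If a ridge has pattern $\{x\}$ and a neighbour has pattern $\{y\}$, we call $x+y\in\Z_2^2$ the \emph{shift} of this neighbour.

Suppose that $|H|=4$. A column is \emph{balanced} if it has two ones. The possible shapes of a ring are as follows.
\begin{center}
\begin{tabular}{c|l}
Balanced columns in the pair&Shapes\\\hline
$0$&$(4,0,0,0)$, $(3,1,0,0)$, $(3,0,1,0)$, $(2,1,0,1)$\\
$1$&$(2,2,0,0)$, $(2,1,1,0)$\\
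$2$&$(2,0,2,0)$, $(1,1,1,1)$
\end{tabular}
\end{center}

Up to isomorphism, only seven four-point configurations have three or more balanced columns. To see this, note that up to complementation the balanced columns are $\alpha:=0011$, $\beta:=0101$ and $\gamma:=0110$. Reordering the rows permutes these three arbitrarily. The reorderings that fix all three are transitive on the rows, so an unbalanced column may be taken to be $o:=0000$ or $\ep:=0001$. As the rows are distinct, at least two of $\alpha,\beta,\gamma$ occur. This leaves the seven configurations in Table~\ref{ta:4}.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l|r|r|r|r}
&&&\multicolumn{2}{c|}{Rule for $(4,4)$}&\multicolumn{2}{c}{Rule for $(4,2)$}\\
Columns&Rings&Patterns in cyclic order&Score&$\Phi$&Score&$\Phi$\\\hline
$\alpha\alpha\beta\beta$&$2\times\alpha\alpha$&$\{00,11\},\es,\{00,11\},\es$&$520$&$-192$&$3616$&$6912$\\
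&$4\times\alpha\beta$&$00,01,11,10$&$-308$&&$-80$\\\hline
$\alpha\alpha\beta\gamma$&$1\times\alpha\alpha$&$\{00,11\},\es,\{01,10\},\es$&$-104$&$-192$&$3616$&$6912$\\
&$1\times\beta\gamma$&$00,11,00,11$&$88$&&$3744$\\
&$4\times\alpha\beta$&$00,01,10,11$&$-44$&&$-112$\\\hline
$\alpha\beta\gamma o$&$3\times\alpha\beta$&$00,10,00,10$&$352$&$-192$&$3840$&$6912$\\
&$3\times\alpha o$&$\{00,11\},\{01,10\},\es,\es$&$-416$&&$-1536$\\\hline
$\alpha\beta\gamma\ep$&$3\times\alpha\beta$&$00,10,01,10$&$88$&$-204$&$1840$&$6480$\\
&$3\times\alpha\ep$&$\{00,11\},01,10,\es$&$-156$&&$320$\\\hline
$\alpha\alpha\alpha\beta$&$3\times\alpha\alpha$&$\{00,01\},\es,\{10,11\},\es$&$-104$&$-312$&$576$&$1728$\\
&$3\times\alpha\beta$&$00,00,11,11$&$0$&&$0$\\\hline
$\alpha\alpha\beta o$&$1\times\alpha\alpha$&$\{00,10\},\es,\{00,10\},\es$&$520$&$-728$&$576$&$-2016$\\
&$2\times\alpha\beta$&$00,00,10,10$&$0$&&$0$\\
&$2\times\alpha o$&$\{00,01\},\{10,11\},\es,\es$&$-416$&&$-576$\\
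&$1\times\beta o$&$\{00,11\},\{00,11\},\es,\es$&$-416$&&$-1440$\\\hline
$\alpha\alpha\beta\ep$&$1\times\alpha\alpha$&$\{00,10\},\es,\{00,11\},\es$&$208$&$-436$&$1448$&$1648$\\
&$2\times\alpha\beta$&$00,00,11,10$&$-88$&&$-48$\\
&$2\times\alpha\ep$&$\{00,01\},10,11,\es$&$-156$&&$-12$\\
&$1\times\beta\ep$&$\{00,11\},00,11,\es$&$-156$&&$320$
\end{tabular}
\caption{The four-point configurations in $Q_4$ with at least three balanced columns. Equivalent rings are listed once, with their number. Singletons are written without braces.}\label{ta:4}
\end{table}

We now define the rule. For $|A|\le2$, start with $K_A(B,B'):=52\,u_{|A|}(|B|)\,u_{|A|}(|B'|)$, where the values at $0,1,\dots,4$ are
\[
 u_0:=(2,2,-1,-2,-2),\qquad u_1:=(-2,0,2,2,0),\qquad u_2:=(-1,1,2,0,0).
\]
Then make two additions, both of which are Laplacians.
\begin{itemize}
\item If $A=\es$ and $|B|=|B'|=2$, add $156$ when $B'=B$, and $-156$ when $B'$ is the complement of~$B$.
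\item If $|A|=1$, add the following matrix, indexed by the singletons with shifts $10,01,11$:
\[
 \begin{pmatrix}88&-77&-11\\-77&88&-11\\-11&-11&22\end{pmatrix}.
\]
\end{itemize}
No entry of any $K_A$ exceeds $208$, so $\Phi\le24\cdot208=4992$ for every configuration.

Let $|H|=4$. The additions do not affect the six shapes with at most one balanced column. In the order listed above, these score $52$ times $-4$, $-4$, $-4$, $-3$, $-8$, $-3$, hence at most $-156$. The shape $(2,0,2,0)$ scores at most $208+2\cdot156=520$, and $(1,1,1,1)$ scores at most $4\cdot88$. So if $H$ has at most two balanced columns, then $\Phi(H)\le520-5\cdot156=-260$. Otherwise $\Phi(H)\le-192$ by Table~\ref{ta:4}. Lemma~\ref{lm:CS} gives $\lambda(4,4)\le4992/5184=26/27$.

\subsection{The pair $(4,2)$}

We keep the terminology of Section~\ref{se:44} and use the following rule.
\begin{itemize}
\item Let $u(B)$ be $4$, $-3$, $-4$ or $-10$ when $B$ is empty, a singleton, an edge or a diagonal, respectively. Put $K_\es(B,B'):=18\,u(B)u(B')$, except that two singletons at distance $r$ receive the entry $k_r$, where
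\[
 k_0:=\tfrac{12593}{11}<1152,\qquad k_1:=-\tfrac{855}{11},\qquad k_2:=-\tfrac{3755}{11}.
\]
Since $k_0+2k_1+k_2=4\cdot18\cdot9$, this exception adds a Laplacian to $18\,u^{\otimes2}$.
\item If $|A|=1$, then on the empty pattern and the singletons with shifts $10,01,11$ put
\[
 K_A:=\begin{pmatrix}169&-228&-228&-220\\-228&960&-20&-28\\-228&-20&960&-28\\-220&-28&-28&936\end{pmatrix}.
\]
This is a Laplacian, with $z=(4,1,1,1)$.
\item If $A$ is a diagonal, put $K_A:=8\,v^{\otimes2}$, where $v$ is $1$ on $\es$ and $-6$ on the complement of~$A$.
\end{itemize}
We show that $\Phi(H)\le-22752/11$ if $|H|=2$, and that $\Phi(H)\le6912=6\cdot1152$ for all~$H$. Lemma~\ref{lm:CS} then gives
\[
 \lambda(4,2)\le\frac{6912}{6912+22752/11}=\frac{264}{343}.
\]

\smallskip\noindent\textbf{At most one point.} Every ring scores $4\cdot288=1152$ if $H=\es$, and $169-2\cdot216+288=25$ if $|H|=1$.

\smallskip\noindent\textbf{Two points.} Group the rings according to whether they fix two, one or none of the coordinates in which the two points differ. For distances $1,2,3,4$, the values of $\Phi(H)$ are respectively
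\[
 3(-432)+3(-288),\quad (338+2k_0)+4(-888)-1144,\quad 3(338+2k_1)+3(-872),\quad 6(338+2k_2).
\]
The first is $-2160<-22752/11$, and the other three equal $-22752/11$.

\smallskip\noindent\textbf{Three points.} A column is constant or separates one of the three points from the other two, so there are four kinds of column. Consider the ring given by a pair of columns.
\begin{itemize}
\item If both are constant, the ring scores $288$. If exactly one is, no ridge has positive score.
\item If both separate the same point, the ring scores at most $8+169+2\cdot540=1257$.
\item If they separate different points $x$ and $y$, the shape is $(1,1,1,0)$, with $x$ and $y$ on opposite ridges. No ridge has positive score unless these two ridges have the same pattern, that is, unless no further column separates $x$ or~$y$. In that case the ring scores at most $960+k_0<2112$.
\end{itemize}
So a ring with positive score comes from two columns of the same kind, or from two non-constant columns whose kinds occur only once. The four columns are not all of one kind, so there are at most three such rings. Hence $\Phi(H)\le3\cdot2112<6912$.

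\smallskip\noindent\textbf{Four points.} The four shapes with no balanced column score $288$, $-216$, $169$ and some $k_r$, all less than $1152$. The two shapes with one balanced column score at most $540$. This settles the case when $H$ has at most one balanced column, and Table~\ref{ta:4} settles the case of at least three.

Suppose there are exactly two, and consider their ring. If its shape is $(2,0,2,0)$, then its two non-empty patterns are not both diagonals, since otherwise all four columns would be balanced. So it scores at most $8+2\cdot720$. If its shape is $(1,1,1,1)$, then four positive scores would mean that opposite ridges have equal patterns and the shifts are non-zero, which would give a third balanced column. So it scores at most $3\cdot960$. In both cases $\Phi(H)\le2880+4\cdot540+1152<6912$.

\smallskip\noindent\textbf{At least five points.} If $H$ is one of the two parity classes of $Q_4$, then every ridge scores $288$ and $\Phi(H)=6912$. Assume that it is not.

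Call a ridge \emph{small} if it has at most one point. If a small ridge has non-zero score, then together with either of its neighbours it holds at most two points. Two such ridges in one ring could be paired with the two remaining ridges to give $|H|\le4$. So each ring has at most one small ridge with non-zero score.

The only other ridges that can have positive score are diagonals, in two situations. If a diagonal lies between two empty ridges, then the fourth ridge has at least three points and the ring scores~$8$. If it lies between two copies of its complement, then the ring scores $288-96+1800=1992$ when the fourth ridge is empty, and $288$ otherwise, as $H$ is not a parity class. Inspecting the possible scores of one small ridge, we conclude the following.
\begin{enumerate}
\item[(a)] Every ring scores at most $1992$. It scores at most $1152$ unless it has an empty ridge between two diagonals.
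\item[(b)] A ring with no empty ridge scores at most $960$. It scores at most $288$ unless it has a singleton between two equal singletons.
\end{enumerate}
By (a), we may assume that the ring fixing coordinates $3$ and $4$ has an empty ridge between two diagonals. Let $H'$ consist of the four points on these diagonals. Call a ring \emph{mixed} if it fixes one of the coordinates $1,2$ and one of $3,4$. Every ridge of the four mixed rings contains exactly one point of $H'$, so (b) applies to them.

If the two diagonals are complementary, then the same is true of the ring fixing coordinates $1$ and $2$, and $\Phi(H)\le1992+5\cdot960=6792$. If they are equal, then $H'$ is the configuration $\alpha\alpha\beta\beta$ of Table~\ref{ta:4}, in which opposite ridges of a mixed ring have different patterns. So no mixed ring of $H$ has a singleton between two equal singletons, and $\Phi(H)\le2\cdot1992+4\cdot288=5136$. This finishes the proof of Theorem~\ref{th:stat}.

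\section{Inducibility function for $W_{12}$}\label{se:W12}

It remains to prove Theorem~\ref{th:W12}, which also gives the last value in Theorem~\ref{th:W}. As in~\cite{BP}, we reduce to $n=4$, and we call the vertices of a copy of $W_{12}$ that correspond to $000$ and $111$ its \emph{root} and \emph{anti-root}. One observation about these vertices replaces the case analysis of~\cite{BP}.

\begin{proof}[Proof of Theorem~\ref{th:W12}]
The lower bound was given in Section~\ref{se:lower}. By averaging over $4$-subcubes, it is enough to show that at most four facets of any $H\subseteq\{0,1\}^4$ are copies of $W_{12}$.

In a copy of $W_{12}$, each square either has three points of $H$, the middle one being the root, or has three points outside $H$, the middle one being the anti-root. Two non-opposite facets share a square. So if both are copies, then they have the same root or the same anti-root.

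Among five copies, two would be opposite facets. Let their roots be $r,r'$ and their anti-roots $a,a'$. These two facets are disjoint, and every other copy shares its root or anti-root with each of them. Its root and anti-root are therefore $(r,a')$ or $(r',a)$. A copy is determined by these two vertices, since they are antipodal in it. So there are at most two other copies, a contradiction.
\end{proof}

\section{Concluding Remarks}\label{se:conclude}

The constants in our rules are largely dictated by the constructions. For Lemma~\ref{lm:CS} to be sharp, each $K_A$ must annihilate the distribution of patterns seen next to a subcube with pattern $A$ in an extremal set. For example, in the construction for $\lambda(4,2)$, a square with one point sees the empty pattern and the three non-zero shifts in proportion $4:1:1:1$. Moreover, $\Phi$ must equal $-a$ or $b$ on every configuration that has positive density in the construction. These conditions are linear. We used the remaining freedom to make as many entries as possible vanish, or to keep all entries small enough for a trivial bound on $\Phi$ to be sharp.

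The last construction of Section~\ref{se:lower} gives $\lambda(d,2^{d-2})\ge1-3^{1-d}$ for all $d\ge2$, as noted in~\cite{BP}. In our proofs of equality for $d=3$ and $d=4$, the bound $b$ is simply the number of ridges times the largest matrix entry, so only configurations with exactly $2^{d-2}$ points have to be examined. It would be interesting to know whether rules with this property exist for larger~$d$.

\end{document}
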